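\documentclass[12pt]{iopart}
\usepackage{iopams}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\def\im{\mathop{\rm im}\nolimits}

\begin{document}

\title[Gravito-magnetic spacetimes in any dimension]
{Gravito-magnetic vacuum spacetimes: reduction to five dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a purely magnetic vacuum spacetime of any dimension, with or without cosmological constant, has its Weyl tensor supported on at most five dimensions. On a dense open set it is locally a warped product whose fibre is a purely magnetic vacuum solution of dimension four or five. The conjecture that such spacetimes do not exist therefore holds in all dimensions if, and only if, it holds in dimension five. For metrics with vanishing Cotton tensor we also extend the kinematic restrictions of Ferrando and S\'aez to every dimension, and we find a new algebraic restriction on the expansion and vorticity tensors.
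\end{abstract}

\pacs{04.20.Cv, 04.50.-h}

\section{Introduction}

Let $u$ be an observer in a smooth spacetime of dimension $n\geq4$ and signature $\{-,+,\dots,+\}$, and let $\{e_0=u,e_i\}$ be an orthonormal frame. The Weyl tensor splits into an electric part, with components $W_{ijkl}$ and $W_{i0j0}$, and a magnetic part \cite{seno,how}
\begin{equation}
H_{kij}=W_{k0ij}\,.
\end{equation}
The spatial tensor $H$ is skew in its last two indices, has zero cyclic sum and is trace-free. For $n=4$ it is dual to the usual magnetic Weyl field. We call the spacetime {\it purely magnetic} when the electric part vanishes and $H$ is nowhere zero. By {\it vacuum} we mean that the metric is Einstein, so that a cosmological constant is allowed.

McIntosh {\it et al.} \cite{mcar} conjectured that no four-dimensional vacuum solution is purely magnetic. This is known for Petrov type D \cite{hall,mcar} and for observers that are shear-free \cite{had}, vorticity-free \cite{van1} or geodesic \cite{van2}. Ferrando and S\'aez \cite{fs} obtained an identity that contains the shear-free and vorticity-free cases and needs only a vanishing Cotton tensor. Results of this kind were later extended to Weyl eigenvalues of constant argument \cite{fs2,barnes}. Zakhary and Carminati \cite{zc} excluded further cases, among them a constant ratio of eigenvalues and a vorticity along a principal direction.

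Much less is known when $n>4$. Hervik, Ortaggio and Wylleman \cite{how} raised the problem in arbitrary dimension, excluded type D, and showed that a purely magnetic Einstein direct product has a flat factor. Topological obstructions have been given by de Kok \cite{kok}.

Here we reduce the problem in all dimensions $n\geq6$ to $n\leq5$, with no hypothesis on the observer, the algebraic type or the symmetries. In section 2 we extend the theorem of \cite{fs} to every $n$. In section 3 we show that the spatial gradient of $u$ is supported on at most four dimensions. These two steps need only a vanishing Cotton tensor. In section 4 we prove that, in vacuum, the Weyl tensor is supported on at most five dimensions, and in section 5 we obtain the warped product structure (theorem \ref{t4}). We do not settle the conjecture for $n=4$ or $n=5$.

\section{Gravito-magnetic observers in any dimension}

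Our convention is $[\nabla_\gamma,\nabla_\delta]v_\alpha=R_{\alpha\beta\gamma\delta}v^\beta$. We write $a$ for the acceleration and
\[
K_{ij}=\nabla_ju_i=\theta_{ij}+\omega_{ij}\,,
\]
where $\theta$ is the symmetric expansion tensor, with trace-free part $\sigma$, and $\omega$ is the skew vorticity tensor. The spatial projections of $\nabla_i$ and $\nabla_0$ are denoted by $D_i$ and by a dot. A purely magnetic Weyl tensor is $W=u\diamond H$, where
\begin{equation}
(v\diamond H)_{\alpha\beta\gamma\delta}=v_\alpha H_{\beta\gamma\delta}-v_\beta H_{\alpha\gamma\delta}+v_\gamma H_{\delta\alpha\beta}-v_\delta H_{\gamma\alpha\beta}\,.
\end{equation}
If the Cotton tensor vanishes, $W$ satisfies the Bianchi identity $\nabla_{[\mu}W_{\gamma\delta]\alpha\beta}=0$. Its components are
\begin{eqnarray}
\sum_{(mij)}\left(K_{km}H_{lij}-K_{lm}H_{kij}-2\omega_{mi}H_{jkl}\right)=0\,, \label{b1}\\
\sum_{(mij)}D_mH_{kij}=0\,, \label{b2}\\
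D_iH_{jkl}-D_jH_{ikl}+(a\diamond H)_{ijkl}=0\,, \label{b3}\\
\dot H_{kij}=K_{pi}(H_{kjp}+H_{jkp})-K_{pj}(H_{kip}+H_{ikp})\,, \label{b4}
\end{eqnarray}
the sums being cyclic. The Ricci identity for $u$ reads
\begin{equation}
R_{k0ij}=D_iK_{kj}-D_jK_{ki}+2a_k\omega_{ij}\,. \label{ric}
\end{equation}
Here $R_{k0ij}$ differs from $H_{kij}$ by pure trace terms, which vanish in vacuum.

We follow the idea of \cite{fs} and take the divergence of an algebraic constraint. The traces of (\ref{b2}), (\ref{b3}) and (\ref{b4}) are
\begin{eqnarray}
D_kH_{kij}=0\,,\qquad D_iH_{kij}=a_i(H_{kji}+H_{jki})\,, \label{div}\\
2H_{kij}\sigma_{kj}=3H_{ikj}\omega_{kj}\,, \label{alg}
\end{eqnarray}
where we have used $2H_{kij}\omega_{kj}=H_{ikj}\omega_{kj}$, a consequence of the cyclic identity. Put $|H|^2=H_{kij}H_{kij}$ and
\[
\Sigma=2H_{kij}D_i\sigma_{kj}\,,\qquad \Omega=H_{kij}(D_k\omega_{ij}+2a_k\omega_{ij})\,.
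\]
By (\ref{div}) and (\ref{alg}) we have $2\sigma_{kj}D_iH_{kij}=-6H_{kij}a_k\omega_{ij}$, so the divergence of (\ref{alg}) is $\Sigma=3\Omega$. Contracting (\ref{ric}) with $H$ gives $|H|^2=\Sigma+\Omega$. Hence:

\begin{theorem} \label{t1}
In a purely magnetic spacetime of dimension $n\geq4$ with vanishing Cotton tensor,
\begin{equation}
\Omega=\frac13\Sigma=\frac14|H|^2>0\,.
\end{equation}
In particular, neither the shear nor the vorticity vanishes on an open set.
\end{theorem}
For $n=4$ this is the main result of \cite{fs}.

\section{Algebraic restrictions on the observer}

The {\it kernel} of a covariant tensor $T$ is the space of vectors that annihilate it in every slot. We denote its codimension by $d(T)$ and call its orthogonal complement the {\it support} of $T$. Likewise, $d(K,H)$ is the codimension of the common kernel of $K$ and $H$. If $d(H)\leq2$, then $H$ is the product of a covector of a plane with the area form of that plane, and its trace is the covector rotated by a right angle. Therefore
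\begin{equation}
d(H)\geq3\quad\mbox{for every real trace-free }H\neq0\,. \label{three}
\end{equation}

Equation (\ref{b1}) does not involve the metric. We study it on the complexification $E$ of $u^\perp$, for an arbitrary bilinear form $K$, without requiring $H$ to be trace-free.

For a vector $X$ put $M^X=H(\cdot,X,\cdot)$. Since $H(X,Y,Z)=M^X(Y,Z)-M^X(Z,Y)$, we have $M^X=0$ exactly when $X\in\ker H$. Let $E''$ be a subspace with $K(X,E'')=K(E'',X)=0$. Taking one cyclic argument of (\ref{b1}) equal to $X$ and all the other arguments in $E''$, we see that $M=M^X$ satisfies on $E''$
\begin{equation}
\fl K_{ik}M_{jl}-K_{il}M_{jk}-K_{jk}M_{il}+K_{jl}M_{ik}+2(M_{ij}-M_{ji})\omega_{kl}=0\,. \label{C}
\end{equation}
If $X\in\ker K$, this holds on the whole of $E$. If also $K(Y,E'')=K(E'',Y)=0$, then (\ref{b1}) with free pair $(X,e_j)$ and cyclic triple $(X,Y,e_k)$ gives on $E''$
\begin{equation}
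\fl K(X,X)M^Y_{jk}-K(X,Y)M^X_{jk}-2\omega(X,Y)M^X_{kj}=H(X,X,Y)K_{jk}\,. \label{S}
\end{equation}
For a {\it null} vector, $K(X,X)=0$, put $p=K(Y,X)$, $q=K(X,Y)$ and $\zeta=H(X,X,Y)$. The symmetric and skew parts $M^\pm$ of $M^X$ then satisfy on $E''$
\begin{equation}
(p-2q)M^+=\zeta\theta\,,\qquad -pM^-=\zeta\omega\,. \label{S0}
\end{equation}

\subsection{Reduction to blocks}

We write $K\to K_0$ if $K_0$ is a limit of forms congruent to $K$. An example is the restriction of $K$ to a subspace, extended by zero. Equations (\ref{b1}) and (\ref{C}) are covariant linear systems for $H$ and $M$. So, if $K\to K_0$, their solution spaces for $K$ have dimension no greater than those for $K_0$.

We call a form with $d=1$ or $d=2$ a {\it 1-block} or a {\it 2-block}. We also put
\[
J=v\otimes s+t\otimes v\,,
\]
with $v,s,t$ independent covectors. By restriction, $J$ tends to any 2-block that has a basis of null vectors.

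Every complex square matrix is congruent to a direct sum of matrices of three types \cite{hs}:
\[
J_k(0)\,,\qquad \Gamma_k\,,\qquad \left(\begin{array}{cc}0&I_k\\ J_k(\mu)&0\end{array}\right),\quad\mu\neq0\,.
\]
Here $J_k(\mu)$ is a Jordan block, and $\Gamma_k$ has entries $\pm1$ where $i+j$ is $k+1$ or $k+2$, and zeros elsewhere. Note that $J_3(0)=J$.

By diagonal rescalings we can send to zero the entries with $i+j=k+2$ in the second type, the off-diagonal entries of $J_k(\mu)$ in the third, and any chosen entries in the first. In particular $J_{2k}(0)$ tends to $k$ copies of $J_2(0)$, and $J_{2k+1}(0)$, $k\geq1$, tends to the sum of $J$ and $k-1$ copies of $J_2(0)$. Two 1-blocks make up a 2-block with a null basis. Thus every $K$ tends to a {\it reduced form} with the same $d$. This is a direct sum of copies of $J$, 2-blocks with null bases, at most one 1-block, and zero.

\subsection{The equation for $M$}

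Let $K=K'\oplus K''$, with $K'$ a 2-block. We use indices $A,B\in\{1,2\}$ on the block and $x,y,z$ on its complement. Since $\det\theta'$ and $\omega_{12}$ are not both zero, at most one of the numbers
\[
\Delta_r=\det\theta'+r\,\omega_{12}^2\,,\qquad r=1,3,9\,,
\]
vanishes, and in that case $\theta'\neq0\neq\omega_{12}$. The components $(AxBy)$, $(1212)$, $(12Bx)$ and $(Ax12)$ of (\ref{C}) are
\begin{eqnarray}
K_{AB}M_{xy}+K_{xy}M_{AB}=0\,, \label{c1}\\
\theta_{11}M^+_{22}+\theta_{22}M^+_{11}-2\theta_{12}M^+_{12}+6\omega_{12}M^-_{12}=0\,, \label{c2}\\
K_{1B}M_{2x}-K_{2B}M_{1x}=0\,, \label{c3}\\
K_{A1}M_{x2}-K_{A2}M_{x1}+2(M_{Ax}-M_{xA})\omega_{12}=0\,. \label{c4}
\end{eqnarray}
The determinant of (\ref{c3}) in the unknowns $M_{Ax}$ is $\Delta_1$, and that of (\ref{c4}) in the unknowns $M_{xA}$ is $\Delta_9$. So the mixed components vanish unless $\Delta_1\Delta_9=0$. In that case they are
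\begin{equation}
M_{xA}=\xi_xv_A\,,\qquad M_{Ax}=\epsilon\,\xi_xv_A\,, \label{mix}
\end{equation}
where $v$ and $\epsilon$ depend only on $K'$. If $\Delta_1=0$, then $K'=v\otimes v'$ and $\epsilon=2$. If $\Delta_9=0$, then $\epsilon=0$ and, in a basis with $v=e^1$,
\begin{equation}
K_{21}=2K_{12}\neq0\,,\qquad K_{22}=0\,. \label{nine}
\end{equation}

Suppose now that $K''\neq0$. If $\xi\neq0$, the component $(xyzA)$ gives $K''=\xi\otimes\eta$, which fixes $\xi$ up to a factor. The component $(xAyz)$ then gives $(1-2\epsilon)\,\xi\wedge\eta=0$, so $d(K'')=1$. For the remaining components of $M$, (\ref{c1}) and (\ref{c2}) yield
\begin{equation}
M_{AB}=cK_{AB}\,,\qquad M_{xy}=-cK_{xy}\,,\qquad c\,\Delta_3=0\,. \label{diag}
\end{equation}
If $c\neq0$, the component $(12xy)$ shows that $K''$ is symmetric. The components with no index in the block then show that its $2\times2$ minors vanish, so again $d(K'')=1$. Consequently, for $K''\neq0$ the solution space of (\ref{C}) has dimension at most one. It is zero if $d(K'')\geq2$ or $\Delta_1\Delta_3\Delta_9\neq0$.

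Next let $K=J\oplus0$. Choose $e_1$ with $v(e_1)=1$ and $s(e_1)=t(e_1)=0$, and use $x,y,z$ on $\ker v$. The component $(1xyz)$ gives $M_{xy}=m_xs_y$. The component $(xy1z)$ becomes $(t\wedge m)\otimes s+(m\wedge s)\otimes(s-t)=0$, so $m=0$. With $b_x=M_{x1}$ and $c_x=M_{1x}$, the component $(1x1y)$ is
\[
b\otimes(t-2s)+c\otimes(s-t)-t\otimes c=0\,.
\]
Insert in the second slot a vector $Y\in\ker v$ with $s(Y)=1$ and $t(Y)=2$. We get $c=-c(Y)t$, whence $c=0$ and then $b=0$.

A reduced form with $d=3$ is $J$ or the sum of a 2-block and a 1-block. One with $d\geq4$ tends to some $K'\oplus K''$ with $d(K'')\geq2$, unless it is the sum of $J$ and a 1-block. In this last case we let $J$ tend to a 2-block with $\Delta_1\Delta_3\Delta_9\neq0$. We have proved:

\begin{lemma} \label{l1}
If $d(K)\geq4$, equation (\ref{C}) implies $M=0$. If $d(K)=3$, its solution space has dimension at most one, and for $K=J$ every solution is a multiple of $v\otimes v$.
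\end{lemma}
Applied to $M^X$ with $X\in\ker K$, this lemma shows that every solution of (\ref{b1}) satisfies
\begin{equation}
\fl d(K,H)=d(K)\ \ \mbox{if }d(K)\geq4\,,\qquad d(K,H)\leq4\ \ \mbox{if }d(K)=3\,. \label{joint}
\end{equation}

\subsection{The equation for $H$}

We now solve (\ref{b1}) for two kinds of forms with $d(K)\geq5$. By (\ref{joint}) we may disregard the kernel of $K$.

(i) Let $K=K_1\oplus K_2\oplus K_3$ on $E_1\oplus E_2\oplus E_3$, where $K_1$ and $K_2$ are 2-blocks with null bases and $K_3$ is a 1-block or a 2-block. We claim that, for $X$ in any one summand, $M^X$ vanishes on the sum of the other two. This follows from lemma \ref{l1} except when $K_3$ is a 1-block and $X$ lies in $E_1$ or $E_2$, say in $E_1$.

In that case let $X,Y$ be a null basis of $E_1$, in either order. The components of $M^X$ that mix $E_2$ and $E_3$ vanish, by the claim for $E_3$. So (\ref{diag}) gives $M^X=c(K_2-K_3)$. If $c\neq0$, both the symmetric and the skew part of $K_2$ are non-zero, and (\ref{S0}) gives
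\[
\zeta=(p-2q)c=-pc=-(p-2q)c\,.
\]
Then $p=q=0$, which is impossible. This proves the claim.

It follows that all the components of $H$ involving two different summands vanish. By (\ref{S}), $H(X,X,Y)=0$ inside each summand, and the cyclic identity gives $H=0$.

(ii) Let $K=J\oplus K''$ on $E'\oplus E''$, with $K''$ any 2-block. For $X,Y\in E'$ with $X$ null, equations (\ref{S0}) and (\ref{c2}) on $E''$ imply
\[
\zeta\,[\,p\det\theta''-3(p-2q)(\omega''_{12})^2\,]=0\,.
\]
Hence $M^X=0$ on $E''$ whenever $Y$ can be chosen so that $(p,q)$ avoids three fixed lines through the origin. If $v(X)=1$ and $s(X)=t(X)=0$, then $(p,q)=(t(Y),s(Y))$ is arbitrary. If $v(X)=0$ and $v(Y)=1$, then $(p,q)=(s(X),t(X))$, which avoids the lines for generic $X\in\ker v$. These vectors $X$ span $E'$. So $M^X=0$ on $E''$ for all $X\in E'$, and (\ref{S}) gives $H=0$ on $E'$.

For $X\in E''$, lemma \ref{l1} gives $M^X=\chi(X)\,v\otimes v$ on $E'$. Equation (\ref{S}), with the summands interchanged, now shows that $H=0$ on $E''$ and that
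\[
K(X,X)\chi(Y)+[K(Y,X)-2K(X,Y)]\chi(X)=0\,,\qquad X,Y\in E''.
\]
Thus $H=v\otimes(\chi\wedge v)$ and $d(H)\leq2$. If $\chi\neq0$, taking $Y\in\ker\chi$ shows that $\theta''+3\omega''$ is singular. This is not so for $K''=J_2(0)$, and in that case $H=0$.

Now take any $K$ with $d(K)\geq5$. If its reduced form has at least three non-zero summands, $K$ tends to a form of type (i). If the reduced form is $J\oplus J$, or comes from $J_5(0)$, then $K\to J\oplus J_2(0)$. In these cases $H=0$. In the only case left, $K$ is itself of type (ii), so $d(H)\leq2$. Together with (\ref{three}), this gives:

\begin{theorem} \label{t2}
In a purely magnetic spacetime with vanishing Cotton tensor, $d(K)\leq4$ at every point. That is, the expansion and vorticity tensors annihilate a common spatial subspace of dimension at least $n-5$.
\end{theorem}

\section{The support of the Weyl tensor in vacuum}

For symmetric tensors $A$ and $B$ we write
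\[
(A\circ B)_{\alpha\beta\gamma\delta}=A_{\alpha\gamma}B_{\beta\delta}-A_{\alpha\delta}B_{\beta\gamma}-A_{\beta\gamma}B_{\alpha\delta}+A_{\beta\delta}B_{\alpha\gamma}\,.
\]
In vacuum the Riemann tensor is $W+\frac12\lambda\,g\circ g$, with $\lambda$ constant. The divergence of the Bianchi identity gives the standard wave equation
\[
\fl \nabla^\mu\nabla_\mu W_{\alpha\beta\gamma\delta}=2(n-1)\lambda W_{\alpha\beta\gamma\delta}-W_{\alpha\beta\mu\nu}W_{\gamma\delta}{}^{\mu\nu}-2W_{\alpha\mu\gamma\nu}W_\beta{}^\mu{}_\delta{}^\nu+2W_{\alpha\mu\delta\nu}W_\beta{}^\mu{}_\gamma{}^\nu .
\]
For $W=u\diamond H$ its spatial components are
\begin{eqnarray}
\fl \left(\textstyle\frac12\nabla^\mu\nabla_\mu u\diamond H+\nabla_pu\diamond D_pH-a\diamond\dot H\right)_{ijkl} \nonumber\\
=H_{pij}H_{pkl}+H_{ikp}H_{jlp}+H_{kip}H_{ljp}-H_{ilp}H_{jkp}-H_{lip}H_{kjp}\,. \label{wave}
\end{eqnarray}

Suppose that $d(K,H)\geq5$ at some point, and hence on an open set. By theorem \ref{t1} we may shrink this set so that $\omega\neq0$ on it. Then theorem \ref{t2} and (\ref{joint}) leave only $d(K)=2$. Take a real orthonormal frame in which $e_1,e_2$ span the support of $K$ and the $e_x$ span its spatial kernel.

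For $X$ in this kernel, $M^X$ satisfies (\ref{c1})--(\ref{mix}). Therefore
\[
H_{xyz}=0\,,\qquad H_{xyA}=N_{xy}v_A\,,\qquad H_{Ayx}=\epsilon N_{xy}v_A\,,
\]
with $v$ a real unit covector and $N=0$ if $\Delta_1\Delta_9\neq0$. By the cyclic identity, $N$ is symmetric if $\epsilon=0$ and skew if $\epsilon=2$. The $2\times2$ matrix $M^X_{AB}$ is trace-free and satisfies (\ref{c2}). Since $\omega_{12}\neq0$, these conditions confine it to a two-dimensional space. So $N=0$ would give $d(K,H)\leq4$, and we must have $N\neq0$.

By (\ref{b4}), $\dot H_{xyz}=0$. The left-hand side of the component $(xyxy)$ of (\ref{wave}) therefore vanishes, and we obtain (with no summation)
\[
\epsilon^2N_{xy}^2+2N_{xx}N_{yy}-2N_{xy}N_{yx}=0\,.
\]
For skew $N$ this gives $N=0$. So $\epsilon=0$, and in an eigenbasis of $N$ we see that $N$ has rank one. We can then choose a smooth local frame with
\[
\fl v=e_1\,,\qquad N=\nu\,e_3\otimes e_3\,,\qquad K_{12}=q\,,\qquad K_{21}=2q\,,\qquad K_{22}=0\,,\qquad q\nu\neq0\,,
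\]
where we have used (\ref{nine}). The component $(xyA)$ of (\ref{ric}) is $N_{xy}v_A=-K(\nabla_ye_x,e_A)$. Hence the projection of $\nabla_ye_x$ on the support of $K$ is $-N_{xy}\,e_2/(2q)$.

Let $X$ be a spatial vector field orthogonal to $e_1,e_2,e_3$, and put $M=M^X$ and $L=g(\nabla_1X,e_1)$. A component of $H$ with one argument $X$ vanishes unless the other two indices lie in $\{1,2\}$. Consequently
\[
D_3H_{13X}=-\frac{\nu}{2q}M_{12}\,,\qquad D_1H_{33X}=-\nu L\,.
\]
Equation (\ref{b4}) gives $\dot H_{332}=-2q\nu$ and $\dot H_{X32}=\dot H_{23X}=\dot H_{33X}=0$. The component $(313X)$ of (\ref{b3}) and the component $(3X32)$ of (\ref{wave}) now become, respectively,
\[
2q(L-a_X)=M_{12}\,,\qquad 2q(L-a_X)=2M_{21}-M_{12}\,.
\]
So the trace-free matrix $M_{AB}$ is symmetric, and (\ref{c2}) reads $K_{11}M_{22}=3qM_{12}$. As $X$ varies, these matrices span at most one dimension. It follows that $d(K,H)\leq3+1$, contrary to our assumption.

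Finally, the kernel of $W=u\diamond H$ consists of the spatial vectors in the kernel of $H$, so $d(W)=d(H)+1$. We can thus state:

\begin{theorem} \label{t3}
In a purely magnetic vacuum spacetime, $d(K,H)\leq4$ and $d(W)\leq5$ at every point.
\end{theorem}

\begin{corollary}
For $n\geq6$ there is no purely magnetic vacuum solution whose Weyl tensor has trivial kernel at some point.
\end{corollary}

\section{Reduction to five dimensions}

We first exclude a special form of the Weyl tensor. In four dimensions it corresponds to a vanishing Weyl eigenvalue, the case treated by Brans \cite{brans}. Suppose that, on an open set of a vacuum spacetime,
\begin{equation}
W=(\xi\otimes\xi)\circ\Phi+(\eta\otimes\eta)\circ\Psi\,. \label{sp}
\end{equation}
Here $g(\xi,\xi)=g(\eta,\eta)=0$ and $g(\xi,\eta)=1$, while $\Phi$ and $\Psi$ are symmetric, trace-free and orthogonal to $\xi$ and $\eta$. These fields are smooth and may be complex. Differentiating $\eta^\alpha\xi^\beta W_{\alpha\beta\gamma\delta}=0$ we get
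\[
\fl -\eta^\alpha\xi^\beta\nabla_\mu W_{\alpha\beta\gamma\delta}=(\xi_\gamma\Phi_{\beta\delta}-\xi_\delta\Phi_{\beta\gamma})\nabla_\mu\xi^\beta-(\eta_\gamma\Psi_{\beta\delta}-\eta_\delta\Psi_{\beta\gamma})\nabla_\mu\eta^\beta .
\]
The trace over $\mu,\delta$ gives $I=I'$, where
\begin{eqnarray*}
I_\gamma=\eta^\alpha W_{\alpha\beta\gamma\delta}\nabla^\delta\xi^\beta=(\Phi_{\beta\delta}\nabla^\delta\xi^\beta)\,\xi_\gamma-\Phi(\nabla_\xi\xi)_\gamma\,,\\
I'_\gamma=\xi^\alpha W_{\alpha\beta\gamma\delta}\nabla^\delta\eta^\beta=(\Psi_{\beta\delta}\nabla^\delta\eta^\beta)\,\eta_\gamma-\Psi(\nabla_\eta\eta)_\gamma\,.
\end{eqnarray*}
So the coefficients of $\xi$ and $\eta$ vanish, and $\Phi(\nabla_\xi\xi)=\Psi(\nabla_\eta\eta)$. The cyclic sum over $\mu,\gamma,\delta$, contracted with $\xi^\mu\eta^\gamma$, gives $\Phi(\nabla_\xi\xi)=-\Psi(\nabla_\eta\eta)$. Hence $I=I'=0$. The Ricci identity for $\xi$ now yields
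\[
0=\nabla^\gamma I_\gamma=W_{\alpha\beta\gamma\delta}\nabla^\gamma\eta^\alpha\nabla^\delta\xi^\beta-\Phi_{\alpha\beta}\Psi^{\alpha\beta}.
\]
By (\ref{sp}), $W(Y,Z,\cdot,\cdot)=0$ when $Y$ and $Z$ are both orthogonal to $\xi$ and $\eta$. So the first term equals $(I'-I)^\mu\eta_\beta\nabla_\mu\xi^\beta$, which is zero. Thus $W_{\alpha\beta\gamma\delta}W^{\alpha\beta\gamma\delta}=8\Phi_{\alpha\beta}\Psi^{\alpha\beta}=0$. For a purely magnetic field this scalar is $-4|H|^2$, and we conclude:

\begin{lemma} \label{l2}
The Weyl tensor of a purely magnetic vacuum spacetime does not have the form (\ref{sp}) on any open set.
\end{lemma}

Two particular cases will be needed.

(a) Suppose that $H(\cdot,Y,Z)=0$ for all $Y,Z$ orthogonal to a unit spatial vector $v$. Then $H_{kij}=v_iS_{kj}-v_jS_{ki}$ with $S=M^v$. The cyclic and trace identities make $S$ symmetric, trace-free and orthogonal to $v$. So $W=(u\otimes v+v\otimes u)\circ S$, which is (\ref{sp}) with $\xi,\eta=(v\pm u)/\sqrt2$ and $\Phi=-\Psi=S$.

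(b) Suppose that $H=\xi\otimes(f\wedge\xi)+{\rm c.c.}$, where $\xi$ and $f$ are complex and spatial, $g(\xi,\xi)=0$, $g(\xi,\bar\xi)=1$, and $f$ is orthogonal to $\xi$ and $\bar\xi$. Then (\ref{sp}) holds with $\eta=\bar\xi$ and $\Phi=\bar\Psi=u\otimes f+f\otimes u$.

We now study the kernel ${\cal N}$ of $W$, in the way that is customary for the nullity of a curvature tensor \cite{ck}. We work on the dense open set where $d(H)$ is locally constant. Let $F$ be the support of $H$ and ${\cal V}={\cal N}^\perp=\langle u\rangle\oplus F$. By (\ref{three}) and theorem \ref{t3}, $F$ has dimension three or four. For a section $X$ of ${\cal N}$, the Bianchi identity and its trace give
\begin{equation}
\fl \sum_{(YZV)}W(\nabla_YX,U,Z,V)=0\,,\qquad g^{\mu\nu}W(\nabla_\mu X,U,e_\nu,V)=0\,. \label{nul}
\end{equation}
Taking $Y\in{\cal N}$ in the first equation shows that ${\cal N}$ is integrable and totally geodesic.

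For $Y\in{\cal V}$, write the ${\cal V}$-component of $\nabla_YX$ as $\phi(X)Y+CY$, with $\phi(X)$ chosen so that $Cu\in F$. The identity map satisfies (\ref{nul}), and therefore so does $C$. We will show that $C=0$. In the argument we pass, whenever necessary, to smaller open sets on which the alternative under study holds and all the fields are smooth.

For $Y\in F$ put $CY=b(Y)u+PY$, with $PY\in F$. With all its arguments in $F$, the first equation in (\ref{nul}) says that $b\wedge H(U,\cdot,\cdot)=0$. If $b\neq0$ this is case (a), so $b=0$. The second equation, with $U,V\in F$, then gives $H(\cdot,Cu,\cdot)=0$, so $Cu=0$. With $V=u$, the two equations say that the forms
\[
B_Y(Z,V)=H(Z,Y,PV)\,,\qquad Y,Z,V\in F\,,
\]
are symmetric and trace-free.

Suppose that $P\neq0$. Since $F$ is the support of $H$, some $B_Y$ is non-zero. It is trace-free and annihilates $\ker P$, so $P$ has rank at least two. Moreover, $H(Z,PY,PV)$ is symmetric in $Z,V$ and skew in $Y,V$, so it vanishes. If $\im P$ contains a hyperplane of $F$, we are in case (a).

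It remains to consider $\dim F=4$ with $P$ of rank two. Let $\xi,\bar\xi$ span the complexified plane $(\ker P)^\perp\subset F$, with $g(\xi,\xi)=0$ and $g(\xi,\bar\xi)=1$. Then $PV=\xi(V)T+{\rm c.c.}$ and $B_Y=w(Y)\,\xi\otimes\xi+{\rm c.c.}$, for a complex vector $T$ and a complex covector $w\neq0$. Therefore
\[
H(Z,Y,T)=\xi(Z)w(Y)\,,\qquad w(T)=w(\bar T)=0\,,\qquad g(\xi,w)=0\,,
\]
where the last equation holds because $H$ is trace-free.

If $w\wedge\bar w=0$, then $\ker w$ is a real 3-space containing the plane $\im P$. All the 2-forms $H(Z,\cdot,\cdot)$ vanish on it, and we are again in case (a). If $w\wedge\bar w\neq0$, the cyclic identity $H(T,Y,\bar T)=H(\bar T,Y,T)$ gives $\xi(\bar T)=0$. We then choose a covector $\pi$ on $F$ with $\pi(T)=1$ and $\pi(\bar T)=0$ as follows.
\begin{itemize}
\item If $\xi(T)\neq0$, we take $\pi=\xi/\xi(T)$.
\item If $\xi(T)=0$, then $\im P=\ker P$, and we take $\pi$ orthogonal to $\xi$ and $\bar\xi$. In this case $w$ lies in the span of $\xi$ and $\bar\xi$, and $g(\xi,w)=0$ makes it proportional to $\xi$.
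\end{itemize}
In both cases $w\wedge\pi=f\wedge\xi$, with $f$ orthogonal to $\xi$ and $\bar\xi$. The real tensor $H-[\xi\otimes(f\wedge\xi)+{\rm c.c.}]$ has the symmetries of $H$, is trace-free and has $\im P$ in its kernel. By (\ref{three}) it vanishes, and this is case (b). Lemma \ref{l2} excludes every alternative, so $C=0$.

We have shown that $g(\nabla_YZ,X)=-\phi(X)g(Y,Z)$ for sections $Y,Z$ of ${\cal V}$ and $X$ of ${\cal N}$. So ${\cal V}$ is integrable with totally umbilical leaves. Since $R(X,V,Y,Z)=0$ for $V,Y,Z\in{\cal V}$, the Codazzi equation shows that the mean curvature vector of each leaf is parallel in the normal bundle.

We now use the following result \cite{hiepko,pr}. Suppose that a pseudo-Riemannian manifold has two complementary orthogonal foliations, the first totally geodesic and the second totally umbilical with parallel mean curvature. Then it is locally a warped product, with the leaves of the second foliation as fibres.

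By the Gauss equation, the leaves of ${\cal N}$ have constant curvature $\lambda$. Those of ${\cal V}$ have Riemann tensor $W+\frac12(\lambda+|\phi|^2)\,g\circ g$, with $|\phi|$ constant on each leaf. The restriction of $W$ to ${\cal V}$ is trace-free, and $u$ is tangent to ${\cal V}$. So these leaves are vacuum and purely magnetic, and we arrive at the main result.

\begin{theorem} \label{t4}
Let $g$ be a purely magnetic vacuum metric of dimension $n\geq6$. Around every point of a dense open set it is a warped product
\begin{equation}
g=g_B+\psi^2\,\tilde g\,. \label{warp}
\end{equation}
Here $g_B$ is a Riemannian metric of constant curvature, $\psi$ is a function on the base, and $\tilde g$ is a purely magnetic vacuum metric of dimension four or five. The observer is tangent to the fibres.
\end{theorem}

Conversely, let $\tilde g$ be a purely magnetic vacuum metric with curvature constant $\lambda$, and let $\psi''=-\lambda\psi$, $\psi(0)=1$, $\psi'(0)=0$. The Brinkmann warp $\rmd z^2+\psi(z)^2\tilde g$ is a vacuum metric with the same Weyl tensor $W^\alpha{}_{\beta\gamma\delta}$ \cite{brink,opp}, so it is purely magnetic too. A solution in one dimension therefore produces solutions in all higher ones.

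\begin{corollary} \label{cor2}
The following statements are equivalent:

(i) there are no purely magnetic vacuum solutions of dimension five;

(ii) there are none of dimension $n$, for some $n\geq5$;

(iii) there are none of any dimension $n\geq4$.
\end{corollary}

\section{Concluding remarks}

Theorem \ref{t4} shows that no new purely magnetic vacuum fields appear above five dimensions. The search for a counterexample, in any dimension, can be confined to $n=4$ and to five-dimensional metrics. The warped products (\ref{warp}) cannot be ruled out without proving the original conjecture of McIntosh {\it et al.}, as corollary \ref{cor2} shows. When the fibre is four-dimensional, it is subject to all the restrictions in \cite{had,van1,van2,fs,zc}.

Theorems \ref{t1} and \ref{t2} do not need the vacuum equations. For instance, when $n\geq6$ a metric with vanishing Cotton tensor cannot be purely magnetic for an observer whose expansion tensor is non-degenerate at even one point.

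Two questions remain open. One is the four-dimensional conjecture itself, for which our results give no restriction beyond those already known. The other is whether five-dimensional solutions with $d(W)=5$ exist. If they do not, the argument of section 5 makes the conjecture in every dimension equivalent to the four-dimensional one.

\end{document}
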